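# How much can a working covariance lose to working independence? Exact bounds for two misspecified least squares estimators

Claude

*Autonomous unpublished manuscript*

**Abstract**

Generalized least squares (GLS) and generalized estimating equations weight the data by a working covariance matrix that is rarely correct. The Kantorovich inequality gives the largest resulting loss relative to the optimal estimator, but the practical alternative is usually a second misspecified estimator, such as ordinary least squares (OLS). We determine the worst-case variance ratio of two such estimators, over all linear combinations of the coefficients and all designs with two or more regressors. The true and working covariances are arbitrary and need not commute. For commuting matrices or replicated clusters, the excess variance equals a weighted squared distance from the true covariance to the span of the two working covariances. We also characterize the working covariances that never lose to OLS: apart from independence itself, they are proportional to the true covariance plus a suitably bounded multiple of the identity. A fitted exchangeable correlation can be worse than independence by a factor asymptotic to $\kappa^2/16$, where $\kappa$ is the condition number of the true correlation matrix, and this constant is sharp. We close with consequences for mixed-effects models and a numerical example.

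# 1. Introduction

Correlated or heteroscedastic outcomes are routinely analyzed with a working covariance matrix, through GLS, a mixed-effects model, or generalized estimating equations (GEE; Liang & Zeger, 1986). When the mean model is correct, a wrong working covariance causes no asymptotic bias. The reason to prefer it to working independence is the hope of a smaller variance.

The classical theory compares a misspecified estimator with the best linear unbiased estimator. For a linear combination of the coefficients, the sharp bound is the Kantorovich constant (Watson, 1955; Magness & McGuire, 1962; Hannan, 1970). Bloomfield and Watson (1975) and Knott (1975) obtained the sharp bound for the generalized variance. These results involve two matrices, because one of the estimators uses the true covariance.

Comparing a working model with independence involves three matrices, and much less is known. Sutradhar and Das (1999) showed by example that GEE with a misspecified correlation can be less efficient than independence. Further comparisons for particular structures appear in Mancl and Leroux (1996) and Wang and Carey (2003). For diagonal matrices, Szroeter (1994) compared suboptimally weighted estimators under ordered heteroscedasticity. The closest work is that of Bryan, Zhou and Li (2024), who studied which diagonal working variances $w_i$ improve on OLS in every design when the true variances are $\sigma_i$. Their condition is

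$$1\le w_j/w_i\le 2\sigma_j/\sigma_i-1\quad\text{whenever }\sigma_j\ge\sigma_i. \tag{1.1}$$

It governs a single regressor and summaries such as the generalized variance. As Section 6 shows, it does not protect an individual coefficient once a second regressor is present.

In this article, we answer the following questions for models with at least two regressors. To our knowledge they have been open even for diagonal matrices.

i. By how much can one misspecified GLS estimator be worse than another?

ii. Which working covariances are never worse than working independence?

iii. How large can the loss be when the working model is fitted to the data?

We define the criterion in Section 2 and the working models in Section 3. Section 4 answers the first two questions, and Section 5 addresses the third. A numerical example (Section 6) and a discussion (Section 7) follow. All proofs are in the Appendix.

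# 2. Linear model framework & criterion of interest

Consider the model

$$Y=X\theta+\epsilon,\qquad E[\epsilon]=0,\qquad \operatorname{Cov}(\epsilon)=\Sigma,$$

where $X$ is an $n\times p$ matrix of full column rank and $2\le p\le n-1$. All covariance matrices are positive definite. A working covariance $W$ gives the estimator

$$\hat\theta_W=(X'W^{-1}X)^{-1}X'W^{-1}Y.$$

For a competing working covariance $V$, the **worst-case variance ratio** is

$$R=R(\Sigma,W,V)=\sup_{X}\ \sup_{c\ne0}\ \frac{\operatorname{Var}(c'\hat\theta_W)}{\operatorname{Var}(c'\hat\theta_V)}. \tag{2.1}$$

Thus $R$ is the smallest constant for which $\operatorname{Cov}(\hat\theta_W)\preceq R\operatorname{Cov}(\hat\theta_V)$ in every design, where $\preceq$ is the positive semidefinite order.

We write $|u|$ for the Euclidean norm, $\|u\|^2=u'\Sigma u$, and

$$k(x)=\frac{(x-1)^2}{4x}.$$

The Kantorovich inequality states that a positive definite $M$ with condition number at most $x$ satisfies

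$$(z'Mz)(z'M^{-1}z)\le\{1+k(x)\}\,|z|^4. \tag{2.2}$$

Equality is attained for some $z\neq0$ when the condition number equals $x$.

For GEE with a nonlinear link, the asymptotic covariance has the same form, with the standardized derivative matrix in place of $X$ and correlation matrices in place of covariances. All our upper bounds therefore apply to it. Sharpness is asserted for the linear model.

# 3. Working models

Sections 4.1–4.3 allow arbitrary $\Sigma$, $W$ and $V$. In the applications the competitor is working independence, $V=I$, and $W$ comes from one of two families.

## 3.1 Fitted marginal models

Suppose that there are $N$ independent clusters of size $m$, each with covariance $\Sigma_0$. As $N$ grows, the usual moment estimator of a working structure converges to a matrix $W_0$. Under standard regularity conditions, the asymptotic covariance of the feasible estimator is that of $\hat\theta_W$ with $W=I_N\otimes W_0$ (Liang & Zeger, 1986). We call $W_0$ the *fitted* working covariance and consider two cases:

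a. **Grouped variances.** The $m$ positions are divided into groups, and $W_0$ is diagonal. Each position receives the average true variance of its group.

b. **Exchangeable correlation.** Here $\Sigma_0$ has a constant diagonal, and $W_0$ is obtained by replacing its off-diagonal entries by their average.

## 3.2 Mixed-effects models

A linear mixed-effects model with unit residual variance has $\Sigma=I+\Gamma$ with $\Gamma\succeq0$. In multi-period cluster randomized trials, the nested exchangeable model (Hooper et al., 2016) takes

$$\Gamma=\tau_1J_1+\tau_2J_2. \tag{3.1}$$

The entries of $J_1$ indicate whether two observations share a cluster, and those of $J_2$ indicate whether they share a cluster-period. Setting $\tau_2=0$ gives the exchangeable model of Hussey and Hughes (2007).

# 4. The worst-case variance ratio

Table 1 collects the results of this section and the next.

Table 1. Worst-case variance ratios. Here $\kappa$ and $\omega$ are the condition numbers of $\Sigma$ and $W$ relative to $V$. The last four rows give suprema over the stated class.

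| Setting | Worst-case ratio | Result |
|---|---|---|
| Arbitrary $\Sigma,W,V$ | $\max_{d\neq0}r(d)$ | Theorem 1 |
| Commuting matrices or replicated clusters | $1+\delta$ | Theorem 2 |
| $W\propto V$, or $W\propto\Sigma+sV$ with $\Sigma+2sV\succeq0$ | $1$, and only in these cases | Theorem 3 |
| Given $\kappa$ and $\omega$ | $H(\kappa,\omega)$ | Theorem 4 |
| Fitted grouped variances | $H(\kappa,\kappa)\sim\kappa^2/4$ | Theorem 4 |
| Fitted exchangeable correlation | $\sim\kappa^2/16$ | Theorem 5 |
| Random-effects covariance overstated by a factor $h>2$ | $h^2/\{4(h-1)\}$ | Theorem 6 |

## 4.1 The exact value

For a vector $d\ne0$, define

$$A=\frac{(d'\Sigma d)(d'V\Sigma^{-1}Vd)}{(d'Vd)^2},\qquad B=\frac{(d'\Sigma d)(d'W\Sigma^{-1}Wd)}{(d'Wd)^2},\qquad C=\frac{(d'\Sigma d)(d'V\Sigma^{-1}Wd)}{(d'Vd)(d'Wd)}.$$

Let $r(d)$ be the larger root of

$$A\lambda^2-(AB-C^2+2C)\lambda+B=0. \tag{4.1}$$

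**Theorem 1.** *For all $\Sigma$, $W$ and $V$, and every $p$ with $2\le p\le n-1$,*

$$R=\max_{d\ne0}r(d)\ \ge 1.$$

*The supremum in Equation 2.1 is attained.*

In particular, two regressors already produce the worst case. When $V=\Sigma$, we have $A=C=1$ and $r(d)=B$, and the maximum is the classical Kantorovich constant. The proof is in the Appendix (A.1).

## 4.2 A distance formula

The maximization over $d$ can usually be replaced by a convex minimization over two scalars. For real $\alpha$ and $\beta$, put

$$G=\Sigma-\alpha V-\beta W,\qquad T=2\beta W-\Sigma,$$

and define

$$\delta=\inf_{\alpha,\beta:\ T\succ0}\ \lambda_{\max}\!\left(\Sigma^{-1}G\,T^{-1}G\right). \tag{4.2}$$

The matrix $G$ is the error in approximating the true covariance by a linear combination of the two working covariances. The objective is the squared operator norm of $T^{-1/2}G\Sigma^{-1/2}$.

**Theorem 2.** *The bound $R\le1+\delta$ always holds. It is an equality under either of the following conditions.*

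*(C1) For some nonsingular $M$, the matrices $M'\Sigma M$, $M'VM$ and $M'WM$ are all diagonal.*

*(C2) The three matrices are block diagonal over the same clusters, and each triple of blocks that occurs does so in at least two clusters.*

Condition C1 covers heteroscedastic regression and all commuting structures. Condition C2 is the usual GEE setting and places no restriction on the blocks. The proof is in the Appendix (A.2).

## 4.3 Working covariances that never lose

**Theorem 3.** *For arbitrary $\Sigma$, $W$ and $V$, we have $R=1$ if and only if $W$ is a positive multiple either of $V$ or of*

$$\Sigma+sV\quad\text{for some }s\ge-\tfrac12\lambda_{\min}(V^{-1}\Sigma). \tag{4.3}$$

Take $V=I$. Shrinking the true covariance linearly toward the identity is always safe. Subtracting up to half of its smallest eigenvalue is also safe. For every other working covariance not proportional to $I$, OLS has strictly smaller variance for some coefficient in some two-regressor model. The proof is in the Appendix (A.3).

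## 4.4 The worst case within a prescribed trial design

Requiring the model to contain an intercept, period effects and a given treatment indicator does not lower the worst case.

**Proposition 1.** *Suppose that $N$ independent clusters of size $m\ge2$ share the same triple of blocks and are divided among $S\le N-2$ treatment sequences. Let $X_0$ be a full-rank design whose rows are the same for all clusters in a sequence, and fix one of its coefficients. The supremum of the variance ratio for that coefficient, over models that add at most two covariates to $X_0$, equals $1+\delta$.*

The added covariates may depend on the allocation. The proof is in the Appendix (A.4).

# 5. Evaluation of common working models

Throughout this section, $V=I$.

## 5.1 Condition numbers and grouped variances

**Theorem 4.** *If $\Sigma$ and $W$ have condition numbers at most $\kappa$ and $\omega$, then*

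$$R\le H(\kappa,\omega)=\left(\sqrt{1+k(\omega)+k(\omega)k(\kappa)}+\sqrt{k(\omega)k(\kappa)}\right)^2. \tag{5.1}$$

*Equality is attained for every $\kappa,\omega\ge1$ and $n\ge3$. For fitted grouped variances, the supremum of $R$ over cluster sizes, groupings and $\Sigma_0$ with condition number at most $\kappa$ is $H(\kappa,\kappa)$. Two groups suffice.*

OLS is never worse than the *optimal* estimator by more than $1+k(\kappa)\sim\kappa/4$. A fitted variance model can be worse than OLS by a factor of order $\kappa^2$. The proof is in the Appendix (A.5).

## 5.2 Exchangeable correlation

The next result quantifies the phenomenon observed by Sutradhar and Das (1999). Let $R_{\rm ex}(\kappa)$ be the supremum of $R$ for the fitted exchangeable model, over all cluster sizes and all true correlation matrices with condition number at most $\kappa$.

**Theorem 5.** *For $\kappa>5$,*

$$1+\frac{\kappa(\kappa-1)}{16}\ \le\ R_{\rm ex}(\kappa)\ \le\ \left(1+\max\left\{\frac{\kappa+1}{4},\sqrt{2\kappa}\right\}\right)^2. \tag{5.2}$$

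*The upper bound holds for all $\kappa\geq1$ and equals $(\kappa+5)^2/16$ for $\kappa\ge30$. Hence $R_{\rm ex}(\kappa)\sim\kappa^2/16$ as $\kappa\to\infty$.*

The proof is in the Appendix (A.6).

## 5.3 Mixed-effects models

**Theorem 6.**

*(a) Let $\Sigma=I+\Gamma$ and $W=I+h\Gamma$, with $\Gamma\succeq0$. If $0\le h\le2$, then $R=1$. If $h>2$, then*

$$R\le\frac{h^2}{4(h-1)}, \tag{5.3}$$

*and this bound cannot be improved even among random-intercept models.*

*(b) Let the true and working models have the form in Equation 3.1, with nonnegative parameters $(\tau_1,\tau_2)$ and $(\tilde\tau_1,\tilde\tau_2)$. Suppose that some cluster is observed in two periods and some cluster-period has at least two observations. Then $R=1$ if and only if $(\tilde\tau_1,\tilde\tau_2)=h(\tau_1,\tau_2)$ for some $h\in[0,2]$.*

The cluster sizes are arbitrary. Part (b) allows the overall strength of clustering to be wrong, within limits, but requires the cluster autocorrelation $\tau_1/(\tau_1+\tau_2)$ to be exactly right. When $\tau_2>0$, every exchangeable working model with $\tilde\tau_1>0$ therefore loses to independence in some design. The proof is in the Appendix (A.7).

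# 6. Numerical example

Weighting by inverse standard deviations is a natural compromise between OLS and full weighting, and it satisfies Equation 1.1. Take

$$\Sigma=\operatorname{diag}(1,19^2,19^4),\qquad W=\Sigma^{1/2},\qquad X=\begin{pmatrix}1&0\\1&4\\0&19\end{pmatrix}.$$

The OLS estimator of $2\theta_1+4\theta_2$ is $Y_1+Y_2$, with variance $362$. The weighted estimator is $\frac32Y_1+\frac12Y_2+\frac2{19}Y_3$, with variance $1536.5$. The compromise weights multiply the variance by $4.24$.

The loss is unbounded. For $L\geq3$, let $\Sigma=\operatorname{diag}(1,L^2,L^4)$ and $W=\Sigma^{1/2}$. The vectors

$$u=(1,1,0)',\qquad d=\left(\tfrac12,\ -\tfrac12,\ \tfrac{\sqrt{L-3}}{2L}\right)'$$

satisfy the conditions of Lemma 1 in the Appendix (A.1). They give

$$R\ge\frac{L^3-2L^2+9}{4(L^2+1)}\sim\frac L4.$$

# 7. Discussion

The comparison of two GLS estimators depends on the design through only two orthogonality relations. This is why the worst case is the same for every $2\le p\le n-1$, and why Equation 4.2 has just two free parameters. With a single regressor there is an additional proportionality constraint, which leaves room for the larger class of safe weights found by Bryan et al. (2024).

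Wiens (2024) studied a complementary question, in which the design is fixed and the loss is maximized over a class of true covariances. Here the ratio is maximized over designs, so that it can be evaluated for any specified form of misspecification.

Three limitations should be noted. First, $R$ is a worst case, and the ratio in a particular design may be well below one. Second, without C1 or C2 we assert only $R\le1+\delta$, although Theorems 1 and 3 remain exact. Third, Theorem 5 determines $R_{\rm ex}(\kappa)$ to leading order only, and the results for fitted models do not include the finite-sample variability of the estimated weights.

## 7.1 Conclusions

Theorems 1 and 2 extend the Kantorovich efficiency bound to two misspecified estimators. A nontrivial working covariance is guaranteed to do at least as well as independence exactly when it has the linear form in Equation 4.3. Fitting a structured working model gives no such guarantee, and its worst-case loss can grow with the square of the condition number of the true covariance.

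# A Appendix

## A.1 Reduction to two vectors and proof of Theorem 1

Call a pair of vectors $(u,d)$ *feasible* if

$$u\ne0,\qquad d'Vu=0,\qquad d'W(u+d)=0. \tag{A.1}$$

**Lemma 1.** *Let $2\le p\le n-1$. There exist $X$ and $c\ne0$ with $c'\hat\theta_V=u'Y$ and $c'\hat\theta_W=(u+d)'Y$ if and only if $(u,d)$ is feasible. Consequently,*

$$R=\sup\left\{\|u+d\|^2/\|u\|^2:\ (u,d)\text{ feasible}\right\}.$$

*Proof.* We have $c'\hat\theta_W=u_W'Y$, where $u_W=W^{-1}X(X'W^{-1}X)^{-1}c$. This is the unique vector satisfying

$$X'u_W=c,\qquad Wu_W\in\operatorname{col}(X). \tag{A.2}$$

The same holds with $V$ in place of $W$. Put $u=u_V$ and $d=u_W-u_V$. Then $u\neq0$ and $X'd=0$, so $d$ is orthogonal to both $Vu$ and $W(u+d)$.

Conversely, let $(u,d)$ be feasible. The vectors $Vu$ and $W(u+d)$ lie in $d^\perp$, which has dimension at least $n-1\ge p$. Choose $X$ whose column space is a $p$-dimensional subspace of $d^\perp$ containing both. Put $c=X'u$, which is nonzero because $u'Vu>0$. Then $X'(u+d)=c$, and Equation A.2 gives $u_V=u$ and $u_W=u+d$. ∎

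By Lemma 1, $R$ is unchanged when the same congruence is applied to $\Sigma$, $V$ and $W$. The same is true of $\delta$ and of $\max_d r(d)$.

*Proof of Theorem 1.* We may take $\Sigma=I$. Fix a unit vector $d$ and put

$$a=\frac{Vd}{d'Vd}-d,\qquad b=\frac{Wd}{d'Wd}-d.$$

These vectors lie in $d^\perp$, and $|a|^2=A-1$, $|b|^2=B-1$, $a'b=C-1$.

Suppose that $(u,td)$ is feasible with $t\ne0$, and let $x$ be the projection of $u$ onto $d^\perp$. Equation A.1 gives

$$u=x-(a'x)d,\qquad u+td=x-(b'x)d,$$

and in particular $x\ne0$. Conversely, these formulas define a feasible pair for every nonzero $x\in d^\perp$. Its variance ratio is

$$\frac{|x|^2+(b'x)^2}{|x|^2+(a'x)^2}. \tag{A.3}$$

Since $n\ge3$, some plane in $d^\perp$ contains $a$ and $b$. On its orthogonal complement in $d^\perp$, both quadratic forms in Equation A.3 equal $|x|^2$. Let $D=|a|^2|b|^2-(a'b)^2\ge0$. On the plane,

$$\det\{I+bb'-\lambda(I+aa')\}=(1+|a|^2)\lambda^2-(2+|a|^2+|b|^2+D)\lambda+1+|b|^2.$$

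Substitution shows that this is the polynomial in Equation 4.1. Its value at $\lambda=1$ is $-D\le0$, so $r(d)\ge1$. The maximum of Equation A.3 is therefore $r(d)$.

The remaining feasible pairs have the form $(u,0)$ and have ratio one. Finally, $r$ is continuous on the unit sphere, so it attains its maximum. ∎

## A.2 Proof of Theorem 2

The argument is a form of the S-procedure with two constraints (see Pólik & Terlaky, 2007). Step 3 uses the rank reduction of Barvinok (1995) and Pataki (1998). We include all details.

**Step 1: the upper bound.** For a feasible pair, Equation A.1 gives $d'\Sigma u=d'Gu-\beta\,d'Wd$. Hence, for all $\alpha$ and $\beta$,

$$\|u+d\|^2-\|u\|^2=2d'Gu-d'Td. \tag{A.4}$$

If $T\succ0$, completing the square bounds the right side by

$$u'GT^{-1}Gu\le\lambda_{\max}(\Sigma^{-1}GT^{-1}G)\,\|u\|^2.$$

Thus $R\le1+\delta$.

**Step 2: separation.** Fix $e>R-1$, so that $e>0$, and define

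$$F(\alpha,\beta)=T-e^{-1}G\Sigma^{-1}G.$$

It suffices to find $(\alpha,\beta)$ with $F\succ0$. In that case $T\succ0$ and

$$\lambda_{\max}(\Sigma^{-1}GT^{-1}G)=\lambda_{\max}(T^{-1}G\Sigma^{-1}G)<e,$$

and letting $e\downarrow R-1$ gives $\delta\le R-1$.

Suppose that no such point exists. Under C1, work in coordinates in which all three matrices are diagonal. Under C2, temporarily keep one cluster of each type. The reduced $F$ has the same distinct blocks, so it is still nowhere positive definite.

For every vector $z$, the function $z'F(\alpha,\beta)z$ is concave. Therefore

$$\{M=M':\ M\preceq F(\alpha,\beta)\text{ for some }\alpha,\beta\}$$

is a convex set, and it is disjoint from the open cone of positive definite matrices. Separating the two sets gives a matrix $Z\succeq0$ with $\operatorname{tr}Z=1$ and

$$\operatorname{tr}\{ZF(\alpha,\beta)\}\le0\quad\text{for all }\alpha,\beta.$$

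The left side is a quadratic polynomial that is bounded above, so it has a maximizer. From now on, evaluate $F$, $G$, $T$ and the partial derivatives $F_\alpha$, $F_\beta$ at that maximizer. Then

$$\operatorname{tr}(ZF_\alpha)=\operatorname{tr}(ZF_\beta)=0,\qquad\operatorname{tr}(ZF)\le0. \tag{A.5}$$

**Step 3: passing to a vector.** We claim that the full model has a vector $d\ne0$ with

$$d'F_\alpha d=d'F_\beta d=0,\qquad d'Fd\le0. \tag{A.6}$$

Under C1, the matrices $F$, $F_\alpha$ and $F_\beta$ are diagonal, and $d_i=\sqrt{Z_{ii}}$ works.

Under C2, consider all positive semidefinite matrices of trace one that satisfy the two equalities in Equation A.5. They form a nonempty compact convex set. The linear function $Z\mapsto\operatorname{tr}(ZF)$ attains its minimum, which is nonpositive, at an extreme point $Z^*$.

Let $q$ be the rank of $Z^*$. If $q(q+1)/2>3$, there is a nonzero symmetric $E$, with range inside that of $Z^*$, such that

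$$\operatorname{tr}E=\operatorname{tr}(EF_\alpha)=\operatorname{tr}(EF_\beta)=0.$$

Then $Z^*\pm\varepsilon E$ both belong to the set for small $\varepsilon$, contradicting extremality. Thus $q\le2$, and $Z^*=d_1d_1'+d_2d_2'$ for some vectors $d_1$, $d_2$.

Place the blocks of $d_1$ in one cluster of each type, the blocks of $d_2$ in a second cluster of each type, and zeros elsewhere. The resulting $d$ satisfies Equation A.6.

**Step 4: contradiction.** Put $u=e^{-1}\Sigma^{-1}Gd$. Differentiating $F$ gives

$$d'F_\alpha d=2d'Vu,\qquad d'F_\beta d=2d'W(u+d).$$

Both vanish. Also $u\ne0$, since otherwise $d'Wd=0$. Hence $(u,d)$ is feasible.

We have $d'Gu=e\|u\|^2$, and $d'Fd\le0$ says that $d'Td\le e\|u\|^2$. Equation A.4 now gives $\|u+d\|^2\ge(1+e)\|u\|^2$. This contradicts $e>R-1$. ∎

## A.3 Proof of Theorem 3

If $W\propto V$, the estimators coincide. If $\beta W=\Sigma+sV$, take $\alpha=-s$. Then $G=0$, and $T=\Sigma+2sV$ is positive semidefinite under Equation 4.3. Equation A.4 gives $R\le1$.

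Conversely, suppose that $R=1$ and that $W$ is not proportional to $V$. Choose coordinates in which $V=I$ and $W=\operatorname{diag}(w_1,\dots,w_n)$. The $w_i$ are not all equal.

Suppose that $d$ and $Wd$ are linearly independent. The vectors $u$ for which $(u,d)$ is feasible form the nonempty affine space

$$\{u:\ d'u=0,\ \ d'Wu=-d'Wd\}.$$

On this space the affine function $2d'\Sigma u+d'\Sigma d$ is nonpositive, and hence constant. This forces $\Sigma d\in\operatorname{span}(d,Wd)$.

It follows that $d$, $Wd$ and $\Sigma d$ are linearly dependent for every $d$. For distinct indices $i,j,l$, the corresponding $3\times3$ minor gives the polynomial identity

$$(w_l-w_j)d_jd_l(\Sigma d)_i+(w_i-w_l)d_ld_i(\Sigma d)_j+(w_j-w_i)d_id_j(\Sigma d)_l=0.$$

The coefficients of $d_j^2d_l$ and $d_i^2d_l$ give

$$(w_l-w_j)\Sigma_{ij}=(w_i-w_l)\Sigma_{ij}=0.$$

If $\Sigma_{ij}\ne0$, then $w_i=w_l=w_j$ for every other index $l$. Since $n\ge3$, all the $w$'s would be equal. Hence $\Sigma$ is diagonal.

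The coefficient of $d_id_jd_l$ gives

$$(w_l-w_j)\Sigma_{ii}+(w_i-w_l)\Sigma_{jj}+(w_j-w_i)\Sigma_{ll}=0.$$

Fix $i,j$ with $w_i\ne w_j$. This equation places every point $(w_l,\Sigma_{ll})$ on one nonvertical line, so $\Sigma=\alpha V+\beta W$ for some $\alpha,\beta$.

For these values $G=0$. Equation A.4 then gives $d'Td\ge0$ whenever $d$ and $Wd$ are independent. Such vectors are dense, so $T\succeq0$, and in particular $\beta>0$. With $s=-\alpha$, we obtain $\beta W=\Sigma+sV$ and $\Sigma+2sV=T\succeq0$, which is Equation 4.3. ∎

## A.4 Proof of Proposition 1

Let $\mathcal S\subset\mathbb R^N$ be spanned by the sequence indicators, and let $\mathcal L=\mathcal S\otimes\mathbb R^m$. Both $\mathcal L$ and $\mathcal L^\perp$ are invariant under $\Sigma$, $V$ and $W$, and $\operatorname{col}(X_0)\subset\mathcal L$.

In a suitable orthonormal basis, the restrictions of the three matrices to $\mathcal L^\perp$ consist of $N-S\ge2$ copies of the common blocks. By Theorems 1 and 2, there is a feasible pair $(u,d)$ in $\mathcal L^\perp$ with ratio $1+\delta$.

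Let the chosen coefficient be the $j$th, and let $u_0'Y$ be its $V$-weighted estimator under $X_0$. Equation A.2 gives $u_0\in\mathcal L$. For $t>0$, put $u_t=u_0+tu$. The pair $(u_t,td)$ is feasible, $X_0'd=0$, and $X_0'u_t$ is the $j$th unit vector.

Add at most two columns to $X_0$ to obtain a basis $X$ of

$$\operatorname{col}(X_0)+\operatorname{span}\{Vu_t,\ W(u_t+td)\}.$$

By subtracting multiples of the $j$th column, make the new columns orthogonal to $u_t$. Then $X'd=0$, and $X'u_t$ is the $j$th unit vector. By Equation A.2, the two estimators of the $j$th coefficient are $u_t'Y$ and $(u_t+td)'Y$. Their variance ratio is

$$\frac{\|u_0\|^2+t^2\|u+d\|^2}{\|u_0\|^2+t^2\|u\|^2}\longrightarrow1+\delta\qquad(t\to\infty).$$

Theorem 2 supplies the matching upper bound. ∎

## A.5 Proof of Theorem 4

**Upper bound.** Take a feasible pair with $d\ne0$. Since $d'u=0$, we may scale it so that $u=e_1$ and $d=te_2$, with $e_1,e_2$ orthonormal and $t>0$. Feasibility gives $t=-e_1'We_2/e_2'We_2$. Applying Equation 2.2 to $z=W^{1/2}e_2$ yields

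$$1+t^2\le\frac{|We_2|^2}{(e_2'We_2)^2}\le1+k(\omega).$$

Put $v=(e_1+te_2)/\sqrt{1+t^2}$ and $\eta=v'\Sigma v/e_1'\Sigma e_1$. The variance ratio is $(1+t^2)\eta$.

The matrix $M=vv'-\eta e_1e_1'$ has two nonzero eigenvalues, $\nu_+>0$ and $-\nu_-<0$. Its trace and its determinant on $\operatorname{span}(e_1,e_2)$ give

$$\nu_--\nu_+=\eta-1,\qquad\nu_+\nu_-=\frac{\eta t^2}{1+t^2}.$$

Because $\operatorname{tr}(\Sigma M)=0$, the quotient $\nu_-/\nu_+$ is a ratio of two Rayleigh quotients of $\Sigma$. It therefore lies in $[1/\kappa,\kappa]$, and

$$k(\eta)=k(\nu_-/\nu_+)\,\frac{t^2}{1+t^2}\le k(\kappa)\,\frac{t^2}{1+t^2}. \tag{A.7}$$

The inequality $k(\eta)\le y$ implies $\eta\le(\sqrt{1+y}+\sqrt y)^2$. Hence

$$(1+t^2)\eta\le\left(\sqrt{1+t^2+k(\kappa)t^2}+\sqrt{k(\kappa)t^2}\right)^2\le H(\kappa,\omega).$$

**Attainment.** The case $\omega=1$ is immediate. Otherwise, work in a plane with $W=\operatorname{diag}(1,\omega)$. Choose $e_2$ to give equality in Equation 2.2, and choose the sign of $e_1$ so that $t=\sqrt{k(\omega)}$.

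Define $\eta\ge1$ by $k(\eta)=k(\kappa)t^2/(1+t^2)$, and form $M$. Then $\nu_-/\nu_+=\kappa$. Give $\Sigma$ the eigenvalue $\kappa$ on the positive eigendirection of $M$ and the eigenvalue $1$ on the negative one. Now $\operatorname{tr}(\Sigma M)=0$, so the variance ratio is $(1+t^2)\eta=H(\kappa,\omega)$. Extend both matrices by the identity to dimension $n$.

**Grouped variances.** Every fitted variance lies between the extreme eigenvalues of $\Sigma_0$, so $R\le H(\kappa,\kappa)$.

For sharpness, take the planar $\Sigma$ just constructed with $\omega=\kappa$, and put its two coordinates in different groups. Add $g$ uncorrelated positions of variance $1$ to the first group and $g$ of variance $\kappa$ to the second. The condition number remains $\kappa$, and the fitted variances tend to $1$ and $\kappa$ as $g\to\infty$. Keep $u=e_1$ in one cluster, and take $d=-(e_1'We_2/e_2'We_2)e_2$ with the fitted $W$. This pair is feasible, and its ratio tends to $H(\kappa,\kappa)$. ∎

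## A.6 Proof of Theorem 5

**Upper bound.** Scale so that $I\preceq\Sigma\preceq\kappa I$. Let $P$ be the orthogonal projection onto vectors that are constant within clusters, and let $Q=I-P$. The fitted matrix is $W=w_1P+w_2Q$, where

$$w_1=\frac{\mathbf 1'\Sigma_0\mathbf 1}{m},\qquad w_2=\frac{\operatorname{tr}\Sigma_0-w_1}{m-1}.$$

Both are averages of Rayleigh quotients of $\Sigma_0$, so they lie in $[1,\kappa]$. Moreover, $P\Sigma P=w_1P$. Let $(u,d)$ be feasible, so that $d'u=0$.

First suppose that $w_1\ge w_2$. Writing $W=w_2I+(w_1-w_2)P$ in Equation A.1 gives

$$w_2|d|^2=-(w_1-w_2)(Pd)'(Pu+Pd)\le\frac{w_1|Pu|^2}{4}=\frac{\|Pu\|^2}{4}.$$

If $Pu\ne0$, put $z=Pu/|Pu|$. The Cauchy–Schwarz inequality and Equation 2.2 give

$$\|Pu\|^2=(z'\Sigma z)(z'u)^2\le(z'\Sigma z)(z'\Sigma^{-1}z)\|u\|^2\le\frac{(\kappa+1)^2}{4\kappa}\|u\|^2.$$

The final bound also holds if $Pu=0$. Since $\|d\|^2\le\kappa|d|^2$ and $w_2\ge1$, we obtain $\|d\|\le(\kappa+1)\|u\|/4$.

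Next suppose that $w_1<w_2$, and put $y=|Qd|$. Writing $W=w_1I+(w_2-w_1)Q$ gives

$$w_1|d|^2=-(w_2-w_1)(Qd)'(Qu+Qd)\le(w_2-w_1)(y|u|-y^2).$$

Thus $y\le|u|$ and $w_1|d|^2+\kappa y^2\le\kappa y|u|$. Consequently,

$$\|d\|^2\le2\|Pd\|^2+2\|Qd\|^2\le2(w_1|d|^2+\kappa y^2)\le2\kappa|u|^2\le2\kappa\|u\|^2.$$

In both cases, $\|u+d\|\le\|u\|+\|d\|$ yields the upper bound.

**Lower bound.** Split a cluster into two parts of even size. Let $f$ have entries $m^{-1/2}$ on the first part and $-m^{-1/2}$ on the second. Let $g$ have alternating entries $\pm m^{-1/2}$ within each part, and put $v=m^{-1/2}\mathbf 1$. These are unit vectors, and $g$ is orthogonal to $f$ and $v$.

Let $m\to\infty$, choosing the parts so that $s=v'f\to1/\sqrt2$. Put

$$\Sigma_0=I+(\kappa-1)(ff'+gg').$$

This matrix has condition number $\kappa$ and a constant diagonal, so it is a multiple of a correlation matrix. The fitted eigenvalues satisfy

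$$w_1=1+(\kappa-1)s^2\to\frac{\kappa+1}{2},\qquad w_2\to1.$$

In one cluster, take

$$u=\frac{v-sf}{\sqrt{1-s^2}},\qquad d=-\tfrac12f+yg.$$

Then $d'u=0$, and the remaining feasibility condition is

$$|d|^2=\tfrac14+y^2=\frac{w_1-w_2}{w_2}\cdot\frac s2\left(\sqrt{1-s^2}-\frac s2\right).$$

The right side tends to $(\kappa-1)/16>1/4$, so a real solution $y$ exists for large $m$. Since $|u|=1$, $\Sigma_0u=u$ and $\Sigma_0d=\kappa d$, the variance ratio is

$$1+\kappa|d|^2\longrightarrow1+\frac{\kappa(\kappa-1)}{16}.\qquad∎$$

Repeating a design over independent copies does not change its variance ratio. The constructions in A.5 and A.6 therefore persist as the number of clusters grows.

## A.7 Proof of Theorem 6

**(a)** The case $h=0$ is immediate. For $0<h\le2$, we have $W=h(\Sigma+sI)$ with $s=1/h-1\ge-1/2$. Since $\lambda_{\min}(\Sigma)\ge1$, Theorem 3 applies.

For $h>2$, take $\alpha=\beta=1/2$. Then $G=(1-h/2)\Gamma$ and $T=(h-1)\Gamma$. Completing the square in Equation A.4 gives

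$$\|u+d\|^2-\|u\|^2\le\frac{(h-2)^2}{4(h-1)}\,u'\Gamma u\le\frac{(h-2)^2}{4(h-1)}\,\|u\|^2,$$

which proves Equation 5.3.

For sharpness, consider a random-intercept cluster with $\Gamma=\lambda ff'$, where $f$ is the normalized constant vector. Let $g$ be a unit vector orthogonal to $f$, and put $x=(h-2)/\{2(h-1)\}$. For large $\lambda$, define $y>0$ by

$$x^2+y^2=h\lambda x(1-x).$$

The vectors $u=f+(x/y)g$ and $d=-xf+yg$ form a feasible pair. As $\lambda\to\infty$, its ratio is

$$\frac{|u|^2+h\lambda x(1-x)+\lambda(1-x)^2}{|u|^2+\lambda}\longrightarrow(1-x)\{1+(h-1)x\}=\frac{h^2}{4(h-1)}.$$

**(b)** Under the stated assumptions, $I$, $J_1$ and $J_2$ are linearly independent. A contrast within a cluster-period is annihilated by $J_1$ and $J_2$, so $\lambda_{\min}(\Sigma)=1$.

By Theorem 3, $R=1$ exactly when $W\propto I$, or $W\propto\Sigma+sI$ with $s\ge-1/2$. Comparing the coefficients of $I$, $J_1$ and $J_2$ gives $(\tilde\tau_1,\tilde\tau_2)=h(\tau_1,\tau_2)$. In the first case $h=0$, and in the second $h=1/(1+s)\in(0,2]$. ∎
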